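\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\abs[1]{\left|#1\right|}
\newcommand\ska[1]{\left\langle#1\right\rangle}
\newcommand\norm[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\newcommand{\cC}{{\mathcal C}}
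\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf e}
\newcommand{\ba}{\mathbf a}
\newcommand{\one}{\mathbf 1}
\newcommand{\oD}{\overline D}

\begin{document}

\title{Confined stationary Vlasov-Poisson and Vlasov-Maxwell plasma configurations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct confined stationary solutions of the two-component Vlasov-Poisson and Vlasov-Maxwell systems in external magnetic fields that need not have any symmetry. The field is only required to possess a nondegenerate closed field line. This is an open condition, and it is met by the vacuum field of a stellarator. The plasma is quasi-neutral, and all but an arbitrarily small fraction of its particles are described by classical distribution functions with prescribed energy profiles. The remaining fraction is a cold ion beam of bounded spatial density. In a first part we design, on a cross section, a potential barrier which traps both species and costs few particles. In a second part we show that the beam can be shaped so that the self-consistent field closes every one of its orbits. These closed orbits take the place of the first integral on which the symmetric constructions rest.
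\end{abstract}

\section{Introduction}\label{sec:introduction}

A stationary plasma of ions ($\beta=+$) and electrons ($\beta=-$) in a smooth bounded chamber $\Omega\subset\R^3$, exposed to an external magnetic field $B$, is governed by
\begin{gather}
\ska{v,\nabla_xf^\beta}+\frac{q_\beta}{m_\beta}\ska{-\nabla\varphi+v\times(B+B^s),\nabla_vf^\beta}=0,\label{eq:V}\\
-\Delta\varphi=\rho:=\sum_\beta q_\beta\int_{\R^3}f^\beta\,dv\ \text{ in }\Omega,\qquad\varphi=0\ \text{ on }\partial\Omega,\label{eq:P}\\
\curl B^s=\sigma j:=\sigma\sum_\beta q_\beta\int_{\R^3}vf^\beta\,dv,\qquad\divv B^s=0\ \text{ in }\R^3.\label{eq:A}
\end{gather}
Here $f^\beta(x,v)\geq0$ are the distribution functions, $\varphi$ is the electric potential, and $B^s$ is the magnetic field generated by the plasma, which vanishes at infinity. The units are such that $q_+=m_+=1$, while $q_-<0$ and $m_->0$ are arbitrary. For $\sigma=0$ we have the Vlasov-Poisson system. For $\sigma=c^{-2}$, with $c$ the speed of light, we have the stationary nonrelativistic Vlasov-Maxwell system. A solution is called confined if $f^+$ and $f^-$ have compact support in $\Omega\times\R^3$.

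Magnetic fusion research pursues two main types of toroidal devices. The field of an ideal tokamak is invariant under rotations, whereas the field of a stellarator has no continuous symmetry. For the existence of confined solutions this is a basic difference. The standard method writes $f^\beta$ as a function of first integrals of the particle motion. The energy does not see the magnetic field, so a second integral is needed, and it is taken from Noether's theorem. In this paper we prove the existence of confined solutions when no such integral is available. We first review the related literature.

Confined stationary solutions in an infinite cylinder were obtained by Skubachevskii \cite{Skub} and Knopf \cite{Knopf} for the Vlasov-Poisson system, and by Weber \cite{Weber} for the relativistic Vlasov-Maxwell system. See \cite{KnopfWeber} for their stability and \cite{HolmerZhang} for pinch configurations. Belyaeva, Gebhard and Skubachevskii \cite{BGS}, whose work is our starting point, combined first integrals with sub- and supersolutions and reached tokamaks and mirror traps. Axisymmetric Vlasov-Maxwell equilibria are studied in \cite{NguyenStrauss,Zhang1,Zhang2}. All these constructions use a continuous symmetry. Confinement results of another kind employ fields that become infinite at the wall, see \cite{CCM,Martins}.

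In magnetohydrostatics the corresponding question goes back to Grad \cite{Grad}, who pointed out the obstruction caused by resonant field lines. Lortz \cite{Lortz} circumvented it by making all field lines closed. Bruno and Laurence \cite{BrunoLaurence} and Enciso, Luque and Peralta-Salas \cite{ELP} did so by admitting singular currents. Smooth counterexamples to Grad's conjecture were recently found in \cite{GLT,Landreman}, and \cite{BSDF} contains nonsymmetric equilibria at the guiding-center level. On the physical side, equilibria of non-neutral plasmas in stellarators are discussed in \cite{PedersenBoozer} within a fluid model. We are not aware of an existence theorem for \eqref{eq:V}--\eqref{eq:A} with nontrivial self-consistent fields in a general smooth nonsymmetric external field.

We now fix the setting. A closed field line $\Gamma\subset\Omega$, along which $B\neq0$, is \emph{nondegenerate} if $1$ is not an eigenvalue of its linearized Poincar\'e map. An \emph{energy profile} is a function $\psi\in\cC^\infty(\R)$ with $\psi'\leq0$ which, for some $E_0>0$, is positive on $(-\infty,E_0)$ and zero on $[E_0,\infty)$.

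\begin{definition}\label{def:solution}
A confined stationary solution consists of finite nonnegative measures $f^\pm$ with compact support in $\Omega\times\R^3$ and bounded spatial densities, a potential $\varphi\in\cC^{1,1}(\overline\Omega)$ and a Lipschitz field $B^s$, such that \eqref{eq:V}--\eqref{eq:A} hold in the sense of distributions. Its total charges are $\cQ^\pm:=q_\pm f^\pm(\Omega\times\R^3)$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\sigma\geq0$ and let $B\in\cC^\infty(\overline\Omega;\R^3)$ be divergence-free with a nondegenerate closed field line $\Gamma$. Let $\psi^\pm$ be energy profiles, $\cO\subset\Omega$ a neighborhood of $\Gamma$, and $\vartheta>0$. Then there is a confined stationary solution with $\supp f^\pm\subset\cO\times\R^3$ and the following properties.
\begin{enumerate}[(i)]
\item There are constants $\Lambda,\Theta>0$, $\varphi_0\in\R$ and a solid torus $\cT_0\subset\cO$ such that $f^+=f^+_{th}+f_b$ and
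\begin{align*}
f^-&=\Lambda\,\psi^-\Big(\Theta^{-1}\big(\tfrac12m_-\abs v^2+q_-(\varphi-\varphi_0)\big)\Big),\\
f^+_{th}&=\Lambda\,\one_{\cT_0}(x)\,\psi^+\Big(\Theta^{-1}\big(\tfrac12\abs v^2+\varphi-\varphi_0\big)\Big).
\end{align*}
Both $f^-$ and $f^+_{th}$ are $\cC^1$ solutions of \eqref{eq:V}.
\item The part $f_b=\rho_b(x)\,\delta_{v=V(x)}$ is a cold beam, with $\rho_b$ bounded and $V$ Lipschitz on a solid torus containing $\cT_0$. All its particles move on closed orbits, and $\int_\Omega\rho_b\,dx\leq\vartheta\,\cQ^+$.
\item The plasma is quasi-neutral, but not neutral:
\[
0<\int_\Omega\rho\,dx\leq\int_\Omega\abs\rho\,dx\leq\vartheta\,\cQ^+.
\]
\end{enumerate}
\end{theorem}

The hypothesis on $B$ persists under $\cC^1$-small perturbations. It involves neither the strength of the field, nor magnetic surfaces, nor the shape of $\Omega$ or the knot type of $\Gamma$. It allows $\curl B=0$, that is, a field produced by coils outside the chamber. The magnetic axis of any stellarator or tokamak qualifies if the rotational transform on it is not an integer. In particular, the result covers a tokamak with an arbitrary small field ripple. As in \cite[Theorem 1.1]{BGS}, the amount of plasma can be prescribed by scaling the field.

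\begin{corollary}\label{cor:scaling}
Let $\sigma=0$ and $c_+>0$. In the situation of Theorem \ref{thm:main} there is $b>0$ such that its conclusion holds for the field $bB$ with $\cQ^+=c_+$.
\end{corollary}

We should say clearly what is not achieved. The function $f^+$ is not of class $\cC^1$ as in \cite{BGS}: its singular part is arbitrarily small, but not zero. The plasma fills a thin tube around $\Gamma$, and a beam particle carries much more energy than a thermal one. Nothing is claimed about stability. Whether a general nonsymmetric field admits confined solutions with $\varphi\neq0$ and $f^\pm\in L^\infty$ remains open.

The mechanism is the following. Close to $\Gamma$ there is a closed ion orbit. For suitable speeds the gyration around it is resonant, so that to first order a whole disc of neighboring orbits closes up after four or five turns. The nonlinear terms break these orbits. We restore all of them by adjusting the cross section of the beam and the energies of its particles until the space charge cancels the resonant force. Since only closed orbits occur, there are no small divisors. We concentrate the beam near its surface, where it raises a ridge of the potential. The ridge holds the thermal ions, and the drop of the potential behind it holds the electrons.

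Several ingredients have predecessors. Closing all orbits to avoid small divisors is in the spirit of \cite{Lortz,GLT}, and the variational reduction for periodic orbits is classical, see \cite{Moser}. The beam is a relative of the cold rigid rotor equilibria of a straight plasma column \cite{Davidson}. Holding one species by the space charge of another, and holding two species in nested potential wells, are known ideas in plasma physics \cite{Rostoker,Dolliver}. The use of cutoff energy profiles together with sub- and supersolutions follows \cite{BGS}.

Section \ref{sec:cross} treats the limiting problem on a cross section of the tube. Section \ref{sec:orbits} concerns the motion of a single ion, and Section \ref{sec:fields} the fields generated by a thin beam. These results are combined in Section \ref{sec:proof}. Appendix \ref{sec:appendix} contains the construction of the resonant orbit.

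\section{The problem on a cross section}\label{sec:cross}

Throughout, $\alpha=1/8$, $B_r\subset\R^2$ is the disc of radius $r$ around $0$, and $D=B_1$. For functions of $a\in\R^2$ or of $(z,a)\in\R\times\R^2$, we write $\cC^{k,\alpha}_{pw}$ for the class of functions which are $\cC^{k,\alpha}$ up to the interface $\{\abs a=1\}$ from either side. We use the following special case of a known transmission estimate.

\begin{theorem}[Li, Nirenberg {\cite[Theorem 1.1]{LiNirenberg}}]\label{thm:LN}
Let $\omega\subset\subset\omega'$ be bounded domains, let $\ba\in\cC^{0,\alpha}(\overline{\omega'})$ be a uniformly elliptic matrix, and let $W\in H^1(\omega')$ solve $-\divv(\ba\nabla W)=\divv F+h$. Then
\[
\norm W_{\cC^{1,\alpha}_{pw}(\omega)}\leq C\big(\norm W_{L^2(\omega')}+\norm F_{\cC^{0,\alpha}_{pw}(\omega')}+\norm h_{L^\infty(\omega')}\big),
\]
where $C$ depends only on $\omega$, $\omega'$, the ellipticity constant and the norm of $\ba$.
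\end{theorem}

If $F$ has no jump, the estimate holds without the index $pw$, see \cite[Theorem 8.32]{GT}. We also need a comparison principle on unbounded domains. It applies in particular to functions that do not depend on $z$.

\begin{lemma}\label{lem:comparison}
Let $h(y,U)$, $y\in\R^2$, be locally bounded and $\cC^1$ in $U$ with $\partial_Uh\leq0$. Assume that for some disc $\omega$ the derivative $\partial_Uh$ is bounded away from $0$ on bounded subsets of $\omega\times\R$. Let $U_1,U_2\in W^{2,2}_{loc}(\R\times\R^2)$ be Lipschitz and bounded on $\R\times\omega$, with $-\Delta U_1\leq h(y,U_1)$ and $-\Delta U_2\geq h(y,U_2)$. If $U_1-U_2$ is bounded from above, then $U_1\leq U_2$.
\end{lemma}
\begin{proof}
By Kato's inequality $W=(U_1-U_2)_+$ satisfies $\Delta W\geq c\one_\omega(y)W$ for some $c>0$. The Lipschitz function $\sup_zW(z,y)$ is a supremum of translates of $W$, so it satisfies the same inequality. It is bounded and subharmonic on $\R^2$, hence constant, and the inequality forces the constant to be $0$.
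\end{proof}

\subsection{A barrier of small mass}\label{sec:barrier}

Let $E_0^\pm$ be the cutoff values of $\psi^\pm$ and put $U_+=E_0^+>0$, $U_-=E_0^-/q_-<0$. The thermal charge densities are
\[
\nu_+(U)=\int_{\R^3}\psi^+\big(\tfrac12\abs v^2+U\big)dv,\qquad\nu_-(U)=\abs{q_-}\int_{\R^3}\psi^-\big(\tfrac12m_-\abs v^2+q_-U\big)dv.
\]
These functions are smooth. We have $\nu_+=0$ on $[U_+,\infty)$, $\nu_+'<0$ elsewhere, and $\nu_+(-\infty)=\infty$. Likewise $\nu_-=0$ on $(-\infty,U_-]$, $\nu_-'>0$ elsewhere, and $\nu_-(\infty)=\infty$. There is exactly one $U_\circ\in(U_-,U_+)$ with $\nu_+(U_\circ)=\nu_-(U_\circ)$.

Let $\lambda:\R\to[\lambda_-,\lambda_+]\subset(0,\infty)$ be a continuous periodic function. It will be supplied by Proposition \ref{prop:orbit} and describes how the radius of the beam varies along $\Gamma$. We also write $\lambda$ for its values, and $\ska{\,\cdot\,}_s$ for the mean over a period.

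The data of the cross-sectional problem are a number $K>0$, a smooth radial function $n\geq1$ on $\oD$, and a radial cutoff $\zeta\in\cC_c^\infty(D;[0,1])$ with $\zeta=1$ on $B_{3/4}$. Put
\[
N(U,a)=\zeta(a)\nu_+(U)-\nu_-(U).
\]
Fix a smooth radial $U^{ref}$ with $-\Delta U^{ref}\geq0$ and $U^{ref}(y)=-\frac1{2\pi}\log\abs y$ for $\abs y\geq1/4$. For a diffeomorphism $Y$ of $\R^2$ which is $\cC^1$-close to $\id$ and equals $\id$ outside $B_2$, consider
\begin{equation}\label{eq:2D}
-\Delta U=\Big(\frac{n\one_D}{\det DY}\Big)\circ Y^{-1}+K\lambda^2N(U,Y^{-1}),\qquad U-U^{ref}\in L^\infty(\R^2).
\end{equation}
If $C$ is large, then $U^{ref}+C$ is a supersolution, because the right-hand side evaluated at it is nonpositive. The function $U^{ref}-C$ is a subsolution, because at it $\nu_-$ vanishes and $\nu_+$ is large on $B_{1/4}$. Solving on exhausting discs we obtain a solution between the two. It is unique by Lemma \ref{lem:comparison}. In particular there is $R_0\geq2$, uniform in $\lambda$ and $Y$, such that $U\leq U_--1$ outside $B_{R_0}$. The right-hand side of \eqref{eq:2D} is therefore supported in $\overline{B_{R_0}}$, and its integral equals $1$.

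For $Y=\id$ we denote the solution by $U_\lambda$ and the right-hand side by $\rho_\lambda$. The function $U_\lambda$ is radial and of class $\cC^{1,1}$, and its restriction to $\oD$ is smooth, with bounds uniform in $\lambda$.

\begin{lemma}\label{lem:profile}
One can choose $K$, $n$, $\zeta$ and $3/4<r_1<r_2<1$ such that $\zeta=1$ on $B_{r_1}$, $\zeta=0$ outside $B_{r_2}$, and for all $\lambda\in[\lambda_-,\lambda_+]$
\begin{gather}
U_\lambda(a)\geq U_++1\quad\text{for }r_1\leq\abs a\leq r_2,\label{eq:ridge}\\
\int_Dn\,da+\int_{\R^2}\abs{\rho_\lambda}da\leq\frac\vartheta2\int_DK\lambda^2\zeta\,\nu_+(U_\lambda)\,da.\label{eq:small}
\end{gather}
\end{lemma}
\begin{proof}
Let $M=\lambda_+^2\nu_-(U_++2)+1$ and $0<w<1/16$. Choose $n$ with $1\leq n\leq KM$, $n=1$ for $\abs a\leq1-4w$ and $n=KM$ for $\abs a\geq1-3w$. Take $C_1\geq U_+$ with $\lambda_-^2\nu_-(C_1)\geq M$, and $C_2$ with $U^{ref}-C_2\leq U_-$. Then $C_1$ is a supersolution, and $U^{ref}-C_2$ is a subsolution for large $K$. Lemma \ref{lem:comparison} gives
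\[
m\leq U_\lambda\leq C_1\quad\text{on }\oD,\qquad m:=\min_{\oD}U^{ref}-C_2<0.
\]
These bounds do not depend on $w$, $K$ or $\zeta$.

On the annulus $1-3w\leq\abs a\leq1-w$ consider
\[
\underline U(a)=U_++2-(U_++2-m)\,w^{-2}(\abs a-1+2w)^2.
\]
It equals $m$ on the boundary and satisfies $-\Delta\underline U\leq C(w)$, while $n+K\lambda^2N(\underline U,a)\geq K$. Hence $U_\lambda\geq\underline U$ for large $K$. This proves \eqref{eq:ridge} with $r_{1,2}=1-2w\mp w(U_++2-m)^{-1/2}$, and we choose $\zeta$ accordingly.

Next let $\eta>0$ and $i\in\N$. On $B_{1-4w}$ the functions
\[
U_\circ\pm\Big(\eta+(C_1-m)\big(\abs a/(1-4w)\big)^{2i}\Big)
\]
are a super- and a subsolution once $K$ is large, and they enclose $U_\lambda$ on the boundary. Thus $U_\lambda\to U_\circ$ locally uniformly in $B_{1-4w}$ as $K\to\infty$, uniformly in $\lambda$. It follows that
\begin{align*}
\int_D\lambda^2\zeta\nu_+(U_\lambda)\,da&\geq\tfrac\pi2\lambda_-^2\nu_+(U_\circ)-o(1),\\
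K^{-1}\Big(\int_Dn\,da+\int_{\R^2}(\rho_\lambda)_+\,da\Big)&\leq8\pi w\big(2M+\lambda_+^2\nu_+(m)\big)+o(1).
\end{align*}
Since $\int\rho_\lambda>0$, we have $\int\abs{\rho_\lambda}\leq2\int(\rho_\lambda)_+$. We obtain \eqref{eq:small} by choosing first $w$ small and then $K$ large.
\end{proof}

From now on $K$, $n$ and $\zeta$ are fixed.

\subsection{Deformations of the beam}\label{sec:deformations}

The mean $\ska{U_{\lambda(s)}}_s$ is smooth and radial on $\oD$. Hence there is $g\in\cC^\infty(\R)$ with
\begin{equation}\label{eq:g}
\nabla\ska{U_{\lambda(s)}}_s(a)=g(\abs a^2)\,a,\qquad a\in\oD.
\end{equation}
The function $g$ will determine the energies of the beam particles.

Let $\cX$ be the space of gradient fields in $\cC^{1,\alpha}(\oD;\R^2)$, and let $\cP$ be the $L^2(D)$-orthogonal projection onto gradient fields. By Schauder theory for the Neumann problem, $\cP$ is bounded from $\cC^{1,\alpha}(\oD;\R^2)$ to $\cX$. Let $\Ext:\cC^{1,\alpha}(\oD)\to\cC_c^{1,\alpha}(B_2)$ be a bounded linear extension operator that commutes with rotations, for instance a higher order reflection along rays followed by a radial cutoff. For small $G\in\cX$ we put
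\[
Y_G=\id+\Ext(G/n).
\]
Let $U_{\lambda,G}$ be the solution of \eqref{eq:2D} for $Y=Y_G$, and define
\begin{equation}\label{eq:F}
H_{\lambda,G}=(\nabla U_{\lambda,G})\circ Y_G,\qquad\cF(G)=g(\abs{Y_G}^2)Y_G-\ska{H_{\lambda(s),G}}_s\ \text{ on }\oD.
\end{equation}
We will see that $\cF(G)$ is, to leading order, the force that prevents the orbits of the beam from closing. By \eqref{eq:g} we have $\cF(0)=0$. The next lemma says that this zero is nondegenerate.

\begin{lemma}\label{lem:nondegenerate}
There is an isomorphism $\cL:\cX\to\cX$, commuting with rotations and bounded with respect to the $L^2(D)$-norm, such that for small $G$
\[
\norm{\cF(G)-\cL G}_{\cC^{1,\alpha}(\oD)}\leq C\norm G_\cX^2.
\]
Moreover, $U_{\lambda,G}\circ Y_G\to U_\lambda$ uniformly in $a$ and $\lambda$ as $G\to0$.
\end{lemma}
\begin{proof}
\emph{Step 1: smooth dependence.} The function $V=-K\lambda^2\partial_UN(U_\lambda,\cdot)\geq0$ is Lipschitz, supported in $\overline{B_{R_0}}$, and bounded away from $0$ on $B_{1/2}$. The form $\int(\abs{\nabla W}^2+VW^2)$ makes $\{W\in H^1_{loc}(\R^2):\nabla W\in L^2\}$ a Hilbert space, and it controls the $L^2$-norm on every disc. For bounded $F,h$ supported in $\overline{B_{R_0}}$, let $\cS(F,h)$ be the solution in this space of
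\[
-\Delta W+VW=\divv F+h.
\]
It is harmonic and bounded outside $B_{R_0}$. By Theorem \ref{thm:LN}, $\cS$ maps $\cC^{0,\alpha}_{pw}\times L^\infty$ to $\cC^{1,\alpha}_{pw}(B_{R_0+1})$, and the index $pw$ can be dropped on both sides. All bounds here and below are uniform in $\lambda$.

Write $Y=Y_G$, $d=\det DY$ and $\ba=d\,DY^{-1}DY^{-T}$. In terms of $u=U_{\lambda,G}\circ Y=U_\lambda+W$, equation \eqref{eq:2D} becomes
\[
W=\cS\Big((\ba-I)\nabla u,\ K\lambda^2\big(d\,N(u,\cdot)-N(U_\lambda,\cdot)\big)+VW\Big).
\]
The right-hand side is a smooth function of $(G,W)\in\cX\times\cC^{1,\alpha}(\overline{B_{R_0+1}})$ near $(0,0)$. It vanishes at $(0,0)$ together with its $W$-derivative. By the implicit function theorem and uniqueness for \eqref{eq:2D}, the function $u\in\cC^{1,\alpha}$ depends smoothly on $G$. This gives the last assertion.

Now differentiate \eqref{eq:2D} with respect to $y_i$ and pull back by $Y$. The $i$th component of $H=H_{\lambda,G}=DY^{-T}\nabla u$ then solves
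\[
-\divv(\ba\nabla H_i)=\divv F_i,\qquad F_i=\big(n\one_D+K\lambda^2d\,N(u,\cdot)\big)\,DY^{-1}e_i,
\]
where $e_i$ is the $i$th unit vector. Equivalently,
\[
H_i=\cS\big((\ba-I)\nabla H_i+F_i,\ V(DY^{-T}\nabla u)_i\big).
\]
For small $G$ this linear equation is solved by a Neumann series, both in the Hilbert space and in $\cC^{1,\alpha}_{pw}$. Hence $H\in\cC^{1,\alpha}_{pw}$ depends smoothly on $G$, and the quadratic estimate holds with $\cL=D\cF(0)$.

\emph{Step 2: a formula for $\cL$.} Let $\xi=\Ext(G/n)$, denote derivatives at $0$ in the direction $G$ by a dot, and put $\dot U_\lambda=\dot u-\ska{\xi,\nabla U_\lambda}$. On $D$ we have
\[
\dot H=\nabla\dot u-D\xi^T\nabla U_\lambda=\nabla\dot U_\lambda+D^2U_\lambda\,\xi.
\]
By \eqref{eq:g} the mean of the last term cancels the derivative of $g(\abs Y^2)Y$. Therefore $\cL G=-\nabla\ska{\dot U_{\lambda(s)}}_s\in\cX$. Differentiating the weak form of \eqref{eq:2D} gives
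\begin{equation}\label{eq:lin}
-\Delta\dot U_\lambda+V\dot U_\lambda=-\divv(G\one_D),\quad\text{that is,}\quad\dot U_\lambda=\cS(-G\one_D,0).
\end{equation}
The variation of $\zeta\circ Y^{-1}$ does not contribute, since $\nu_+(U_\lambda)\nabla\zeta=0$ by \eqref{eq:ridge}. Formula \eqref{eq:lin} shows that $\cL$ commutes with rotations and is bounded in $L^2$.

\emph{Step 3: invertibility.} Write $G=\nabla\chi_0+\nabla h$, with $\chi_0=0$ on $\partial D$ and $h$ harmonic in $D$. The function $U^0$ which equals $\chi_0+\frac12h$ in $D$ and $\frac12h(a/\abs a^2)$ outside solves $-\Delta U^0=-\divv(G\one_D)$. The map $G\mapsto\nabla U^0|_D=\nabla\chi_0+\frac12\nabla h$ is an isomorphism of $\cX$. The function $\Delta(\dot U_\lambda-U^0)=V\dot U_\lambda$ is Lipschitz, so $\dot U_\lambda-U^0$ is bounded in $\cC^{2,1/2}(\oD)$ by $C\norm G_\cX$. Thus $\cL$ is a compact perturbation of an isomorphism. Finally, \eqref{eq:lin} yields
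\[
-\int_D\ska{\cL G,G}da=\Big\langle\int_{\R^2}\big(\vert\nabla\dot U_\lambda\vert^2+V\dot U_\lambda^2\big)\,da\Big\rangle_s.
\]
If $\cL G=0$, then $\dot U_\lambda=0$ and so $\divv(G\one_D)=0$. As $G$ is a gradient, this implies $G=0$. Hence $\cL$ is injective and therefore invertible.
\end{proof}

\section{Closed orbits near the field line}\label{sec:orbits}

Parametrize $\Gamma$ by arclength $s\in\R/L\Z$ in the direction of $B$. Choose a smooth, periodic, positively oriented orthonormal frame $(\Gamma',\be_1,\be_2)$ and use the coordinates
\[
x(s,y)=\Gamma(s)+y_1\be_1(s)+y_2\be_2(s)
\]
near $\Gamma$. For $\xi\in\R^3$ we write $\pi_s\xi=(\ska{\xi,\be_1(s)},\ska{\xi,\be_2(s)})\in\R^2$.

A function $y(s)$ defines a curve $X(s)=x(s,y(s))$ with unit tangent $\tau=X'/\abs{X'}$. Given an energy $E$ and a continuous function $F=(F_0,F_1,F_2)$ of $s$ with values in $\R\times\R^3\times\R^3$, put $\mathsf v=\sqrt{2(E-F_0)}$ and
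\begin{equation}\label{eq:EL}
\cE(y,E,F)=\pi_s\Big[X'\times\big(B(X)+F_2\big)-\mathsf v\,\tau'-\frac{\abs{X'}}{\mathsf v}\big(F_1-\ska{F_1,\tau}\tau\big)\Big].
\end{equation}
The vector in brackets is orthogonal to $\tau$, so it vanishes if $\cE=0$. Suppose that
\begin{equation}\label{eq:true}
F=(\varphi,\nabla\varphi,B^s)\circ X.
\end{equation}
Then $\cE=0$ says that $X$, with the time parameter $dt=\abs{X'}\mathsf v^{-1}ds$, is an ion trajectory of energy $E$.

The expression \eqref{eq:EL} comes from the principle of Maupertuis. Since a solid torus has no second cohomology, $B$ has a smooth vector potential near $\Gamma$. Let $\mathbf A$ be a $\cC^1$ vector potential of $B+B^s$. For $\ell$-periodic curves, where $\ell\in L\N$, put
\[
S=\int_0^\ell\big(\mathsf v\abs{X'}+\ska{\mathbf A(X),X'}\big)ds,\qquad T=\int_0^\ell\frac{\abs{X'}}{\mathsf v}\,ds.
\]
Under \eqref{eq:true}, an integration by parts shows that along any $\cC^1$ family of $\cC^2$ curves and energies
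\begin{equation}\label{eq:dS}
dS=\int_0^\ell\ska{\cE,dy}ds+T\,dE.
\end{equation}

\subsection{A resonant orbit}

The following statement concerns only the external field. It is proved in Appendix \ref{sec:appendix}.

\begin{proposition}\label{prop:orbit}
There are $k\in\{4,5\}$, a rotation $R$ of $\R^2$ of order $k$, a positive continuous $L$-periodic function $\lambda$, and a sequence of speeds $\eps\to0$, such that the following holds with $E_*=\eps^2/2$ and $\ell=kL$.
\begin{enumerate}[a)]
\item The equation $\cE(y,E_*,0)=0$ has an $L$-periodic solution $y_*$ with $\abs{y_*}+\abs{y_*'}\leq C\eps$. The curvature of $\gamma(s)=x(s,y_*(s))$ is bounded independently of $\eps$.
\item The kernel of $\cJ=D_y\cE(y_*,E_*,0)$ on $\ell$-periodic functions is $\{A(\cdot)Y:Y\in\R^2\}$. The smooth $2\times2$ matrix $A$ satisfies
\[
A(s+L)=A(s)R,\qquad\abs{A(s)-\lambda(s)Q(s)}\leq C\eps
\]
for some rotations $Q(s)$.
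\item For $E$ near $E_*$, the solution $y_*$ continues to a smooth family of $L$-periodic solutions $y_E$ of $\cE(y,E,0)=0$. Their monodromy matrices satisfy $\abs{(M(E)^k-I)Z}\geq c_\eps\abs{E-E_*}\abs Z$ for all $Z\in\R^4$, with $c_\eps>0$.
\end{enumerate}
\end{proposition}

This $\lambda$ is the function used in Section \ref{sec:cross}. Note that it does not depend on $\eps$.

\subsection{Reduction to the resonant plane}

Fix $\eps$ in the sequence. The map $\cE$ is smooth from a neighborhood of $(y_*,E_*,0)$ in $\cC^2\times\R\times\cC^0$ to $\cC^0$, where all functions are $\ell$-periodic. By \eqref{eq:dS}, $\cJ$ is a formally self-adjoint second order operator. Its leading coefficient is invertible, so its range is the orthogonal complement of its kernel. By the implicit function theorem, for $(Y,E,F)$ near $(0,E_*,0)$ there is a unique
\[
y(Y,E,F)=y_*+AY+w,\qquad\int_0^\ell A^Tw\,ds=0,
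\]
near $y_*$ such that $\cE(y,E,F)\in\ker\cJ$. We define the \emph{resonant force}
\[
r(Y,E,F)=\int_0^\ell A^T\cE(y,E,F)\,ds\in\R^2,
\]
and we denote the period of $y$ by $T(Y,E,F)$. These maps are smooth, and $\cE=0$ if and only if $r=0$. By uniqueness, replacing $(Y,F)$ by $(RY,F(\cdot+L))$ changes
\begin{equation}\label{eq:equivariance}
(y,r,T)\quad\text{into}\quad(y(\cdot+L),Rr,T).
\end{equation}
Since $\cE$ is orthogonal to all variations of $w$, formula \eqref{eq:dS} becomes
\begin{equation}\label{eq:dS2}
dS=\ska{r,dY}+T\,dE
\end{equation}
for families that satisfy \eqref{eq:true}.

\begin{lemma}\label{lem:expansion}
There is $\kappa\neq0$ such that, with $\iota=E-E_*$ and $T_0(E)=T(0,E,0)$,
\begin{align*}
w&=O(\abs Y^2+\abs\iota+\norm F),\\
T&=T_0(E)+\tfrac\kappa2\abs Y^2+O(\abs Y^4+\abs\iota\abs Y^2+\norm F),\\
r&=\kappa\iota Y+r_1(F)+O\big(\abs Y^3+\iota^2\abs Y+\norm F(\abs Y+\abs\iota+\norm F)\big).
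\end{align*}
Here, with $\tau_*=\gamma'/\abs{\gamma'}$,
\[
r_1(F)=\int_0^\ell A^T\pi_s\Big[\gamma'\times F_2+\frac{F_0}\eps\tau_*'-\frac{\abs{\gamma'}}\eps\big(F_1-\ska{F_1,\tau_*}\tau_*\big)\Big]ds.
\]
Each remainder is a Taylor remainder, that is, a sum of multilinear expressions in the indicated variables with smooth coefficients. The constants depend on $\eps$.
\end{lemma}
\begin{proof}
The first line holds because $\cJ A=0$. Let $F=0$, so that \eqref{eq:true} holds with $\varphi=0$ and $B^s=0$. The action $S(Y,E)$ is invariant under $Y\mapsto RY$. As $R$ has order $4$ or $5$, the only invariant polynomials of degree at most three are the linear combinations of $1$ and $\abs Y^2$. Hence
\[
S=S_0(E)+\tfrac12\kappa_0(E)\abs Y^2+O(\abs Y^4).
\]
By \eqref{eq:dS2} we have $r=\nabla_YS$ and $T=\partial_ES$. Since $A^T\cJ$ integrates to zero against every periodic function, $\kappa_0(E_*)=0$, and the derivative of $r$ with respect to $F$ at $(0,E_*,0)$ is $\int A^TD_F\cE\,ds=r_1$. The expansions follow with $\kappa=\kappa_0'(E_*)$.

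Suppose that $\kappa=0$. An $L$-periodic function is orthogonal to $\ker\cJ$, so $y(0,E,0)=y_E$. For a unit vector $Y$, the $\ell$-periodic function $D_Yy(0,E,0)Y$ is close to $AY$. It solves the equation linearized at $y_E$ up to an error $O(\kappa_0(E))=O(\iota^2)$. By variation of constants, its initial data $Z$ satisfy $(M(E)^k-I)Z=O(\iota^2)$, while $\abs Z$ stays away from $0$. This contradicts Proposition \ref{prop:orbit} c).
\end{proof}

\section{The fields of a thin beam}\label{sec:fields}

The beam will have a radius of order $\delta$, and the potential will vary across it by an amount of order
\[
\Theta=\delta^{7/2}.
\]
The exponent is chosen so that the electric force, of order $\delta^{5/2}$, dominates the cubic terms in Lemma \ref{lem:expansion}, while its effect on the period is smaller than $\delta^2$.

Below, $C$ denotes constants independent of $\eps$ and $\delta$, while $C_\eps$ may depend on $\eps$ but not on $\delta$. Only finitely many constants $C_\eps$ occur. We choose $\delta=\delta(\eps)$ so small that Lemma \ref{lem:expansion} applies and $C_\eps\delta^{1/4}\leq\eps$ for all of them. The symbol $o(1)$ refers to the limit $\eps\to0$. It is uniform in $s$ and on the set $\cK$ that we define next.

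\subsection{Trial beams}

Fix $r_0>0$ so small that Lemma \ref{lem:nondegenerate} applies for $\norm G_\cX\leq r_0$, and that for these $G$
\begin{equation}\label{eq:r0}
\abs{Y_G-\id}+\abs{DY_G-I}\leq\tfrac18,\qquad\norm{\cL^{-1}\cP\cF(G)-G}_\cX\leq\tfrac12\norm G_\cX.
\end{equation}
Let $M_0=1+\sup\big\Vert\abs{Y_G}^2\big\Vert_{\cC^{1,\alpha}(\oD)}$, with the supremum taken over the same $G$. We define $\cK$ as the set of triples $(G,u,F)$ such that
\begin{itemize}
\item $G\in\cX$, $\norm G_\cX\leq r_0$ and $G(Ra)=RG(a)$;
\item $u:\oD\to\R$, $\norm u_{\cC^{1,\alpha}}\leq M_0$ and $u(Ra)=u(a)$;
\item $F:\R\times\oD\to\R^7$, $\norm{F(s,\cdot)}_{\cC^{1,\alpha}}\leq\delta^{9/4}$, $\abs{F(s,a)-F(s',a)}\leq\abs{s-s'}$ and $F(s+L,a)=F(s,Ra)$.
\end{itemize}
This set is convex, and it is compact with respect to uniform convergence. The function $G$ describes the cross section of the beam, $u$ is a normalized period, and $F$ is a trial value for the fields along the orbits.

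To the label $a\in\oD$ we assign the energy
\begin{equation}\label{eq:energy}
E[u](a)=E_*+\frac{\ell}{\eps\kappa}\,\delta^{3/2}g(u(a)).
\end{equation}
We evaluate the maps $y$, $w$, $r$, $T$ of Section \ref{sec:orbits} at $\big(\delta Y_G(a),E[u](a),F(\cdot,a)\big)$. The results are denoted by $y(s,a)$, $w(s,a)$, $r[G,u,F](a)$ and $T[G,u,F](a)$.

The map $a\mapsto F(\cdot,a)$ is $\cC^{1,\alpha}$ with values in $\cC^0$. The remainders in Lemma \ref{lem:expansion} are products with smooth coefficients, so they can be estimated in $\cC^{1,\alpha}(\oD)$ by the product of the norms of their factors. This gives
\begin{gather}
\norm w_{\cC^{1,\alpha}(\oD;\,\cC^2)}\leq C_\eps\delta^{3/2},\label{eq:w}\\
u':=\frac2{\kappa\delta^2}\big(T[G,u,F]-T_0(E[u])\big)=\abs{Y_G}^2+o(1)\quad\text{in }\cC^{1,\alpha}(\oD).\label{eq:u}
\end{gather}
In this and the next section, a prime on $G$, $u$ or $F$ marks an updated unknown and not a derivative.

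We extend $y$ to all $a\in\R^2$ by $y=y_*+\delta AY_G+\Ext w$, and we put $\Phi(s,a)=x(s,y(s,a))$ as long as $y$ stays in the coordinate neighborhood. By \eqref{eq:equivariance},
\begin{equation}\label{eq:twist}
\Phi(s+L,a)=\Phi(s,Ra).
\end{equation}
By \eqref{eq:r0}, \eqref{eq:w} and Proposition \ref{prop:orbit} b), each $y(s,\cdot)$ is a diffeomorphism of $\R^2$. So $\Phi$ parametrizes a neighborhood of $\gamma$, injectively up to the identification \eqref{eq:twist}.

To magnify this neighborhood at $\gamma(s)$, we use the isometry $\Pi_s\xi=\big(\ska{\xi,\Gamma'(s)},Q(s)^T\pi_s\xi\big)$. Proposition \ref{prop:orbit} and \eqref{eq:w} give
\begin{equation}\label{eq:blowup}
\Phi^s(z,a):=\delta^{-1}\Pi_s\big(\Phi(s+\delta z,a)-\gamma(s)\big)=\big(z,\lambda(s)Y_G(a)\big)+o(1)
\end{equation}
in $\cC^{1,\alpha}$ on every bounded subset of $\R\times\R^2$.

We let the particle flux $\Theta\eps\,n(a)\,da$ run along the curves $\Phi(\cdot,a)$, $a\in\oD$, with speed $\mathsf v=\sqrt{2(E[u]-F_0)}$. Its density and current are given by
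\begin{equation}\label{eq:beam}
\rho_b\circ\Phi=\frac{\Theta\eps\,n\one_D\abs{\partial_s\Phi}}{\mathsf v\det D\Phi},\qquad j_b\circ\Phi=\frac{\Theta\eps\,n\one_D\,\partial_s\Phi}{\det D\Phi}.
\end{equation}
They are well defined by \eqref{eq:twist}, and $\divv j_b=0$ because the curves are closed. Put $\hat\rho_b=\delta^2\rho_b/\Theta$. In the variables $(z,a)$ of \eqref{eq:blowup} we have, on bounded sets,
\begin{equation}\label{eq:beamlimit}
\hat\rho_b\circ\Phi=\frac{n\one_D}{\lambda(s)^2\det DY_G}+o(1)\ \text{ in }\cC^{0,\alpha}_{pw},\qquad\norm{j_b\circ\Phi}_{\cC^{0,\alpha}_{pw}}\leq\frac{C\eps\Theta}{\delta^2}.
\end{equation}

\subsection{The self-consistent fields}

Let $\zeta_\Phi$ be defined by $\zeta_\Phi\circ\Phi=\zeta$ and extended by $0$. With $\mu=\frac1{2\pi}\log\frac1\delta$, consider
\begin{equation}\label{eq:3D}
-\delta^2\Delta U=\hat\rho_b+K\big(\zeta_\Phi\nu_+(U)-\nu_-(U)\big)\ \text{ in }\Omega,\qquad U=-\mu\ \text{ on }\partial\Omega.
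\end{equation}
We then set
\[
\varphi=\Theta(U+\mu),\qquad B^s=\sigma\curl\Big(\frac1{4\pi\abs\cdot}*j_b\Big),\qquad F'=(\varphi,\nabla\varphi,B^s)\circ\Phi.
\]

\begin{lemma}\label{lem:fields}
For small $\eps$, problem \eqref{eq:3D} has a unique solution $U\in\bigcap_{p<\infty}W^{2,p}(\Omega)$, and
\begin{equation}\label{eq:log}
\Big|U(x)+\frac1{2\pi}\log\Big(1+\frac{\dist(x,\gamma)}\delta\Big)\Big|\leq C\quad\text{in }\Omega.
\end{equation}
We have $\varphi\in\cC^{1,1}(\overline\Omega)$, the field $B^s$ is Lipschitz, and
\begin{equation}\label{eq:Ulimit}
U\circ\Phi(s,\cdot)=U_{\lambda(s),G}\circ Y_G+o(1)\quad\text{locally uniformly in }a.
\end{equation}
Moreover $\abs{\partial_sF'}\leq C\Theta/\delta^2$ on $\R\times\oD$, and for each $s$ we have in $\cC^{1,\alpha}(\oD)$
\begin{gather}
\norm{F_0'}\leq C\Theta\mu,\qquad\norm{F_1'}\leq C\Theta/\delta,\qquad\norm{F_2'}\leq C\eps\Theta/\delta,\label{eq:Fbounds}\\
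(\delta/\Theta)\,A(s)^T\pi_sF_1'(s,\cdot)=H_{\lambda(s),G}+o(1).\label{eq:Flimit}
\end{gather}
\end{lemma}
\begin{proof}
\emph{Step 1: sub- and supersolutions.} Mollify the arclength measure of $\gamma$ with a radial bump of radius $\lambda_-\delta/4$, and let $\cG$ be its Green potential in $\Omega$. Then $0\leq-\delta^2\Delta\cG\leq C$, and by \eqref{eq:blowup} this function is supported in $\{\zeta_\Phi=1\}$.

The curves $\gamma$ converge to $\Gamma$ in $\cC^1$ and have bounded curvature. Comparing $\gamma$ with its tangent line, we find that the Newtonian potential of the mollified measure equals $-\frac1{2\pi}\log(\delta+\dist(x,\gamma))$ up to a bounded error. The harmonic correction is bounded by the maximum principle. Hence \eqref{eq:log} holds for $\cG-\mu$ in place of $U$.

Let $C_3$ be large. At $\cG-\mu+C_3$ the right-hand side of \eqref{eq:3D} is nonpositive, since on the beam $\nu_+=0$ and $K\nu_-\geq\hat\rho_b$. At $\cG-\mu-C_3$ the term $\nu_-$ vanishes everywhere, and $K\zeta_\Phi\nu_+\geq-\delta^2\Delta\cG$. So these two functions are a super- and a subsolution. They enclose a solution, which is unique because the right-hand side is nonincreasing in $U$. This proves \eqref{eq:log}. In particular the right-hand side of \eqref{eq:3D} is bounded by $C$ and vanishes for $\dist(x,\gamma)\geq C\delta$.

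\emph{Step 2: convergence in $\cC^1$.} Let $\hat U^s(z,y)=U\big(\gamma(s)+\delta\,\Pi_s^{-1}(z,y)\big)$. We claim that
\begin{equation}\label{eq:C1}
\hat U^s(z,y)=U_{\lambda(s),G}\big(y/\lambda(s)\big)+o(1)\quad\text{in }\cC^1_{loc}(\R\times\R^2).
\end{equation}
Take any sequence $\eps\to0$, together with arbitrary $s$ and arbitrary elements of $\cK$. After passing to a subsequence, $\lambda(s)\to\lambda_\infty$ and $G\to G_\infty$ in $\cC^1(\oD)$. By Step 1 and interior $W^{2,p}$ estimates, $\hat U^s$ converges in $\cC^1_{loc}$ along a further subsequence. The limit is Lipschitz and differs from $-\frac1{2\pi}\log(1+\abs y)$ by a bounded function.

By \eqref{eq:blowup} and \eqref{eq:beamlimit}, the limit solves on $\R\times\R^2$ the same equation as the function $U_{\lambda_\infty,G_\infty}(y/\lambda_\infty)$. The two coincide by Lemma \ref{lem:comparison}. The same argument shows that $U_{\lambda(s),G}\to U_{\lambda_\infty,G_\infty}$ in $\cC^1_{loc}$. This proves \eqref{eq:C1}, and with it \eqref{eq:Ulimit} and the bound for $F_0'$.

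\emph{Step 3: convergence of the field in $\cC^{1,\alpha}$.} Write $\hat\rho=-\Delta\hat U^s$ and $\Psi=\Phi^s$. The function $W=(\partial_i\hat U^s)\circ\Psi$ solves
\begin{equation}\label{eq:pullback}
-\divv\big(\det D\Psi\,D\Psi^{-1}D\Psi^{-T}\nabla W\big)=\divv\big((\hat\rho\circ\Psi)\det D\Psi\,D\Psi^{-1}e_i\big).
\end{equation}
The $z$-independent function on the right of \eqref{eq:C1} leads to an equation of the same form, with $\Psi=(z,\lambda(s)Y_G)$. By Theorem \ref{thm:LN}, the solutions of both equations are bounded in $\cC^{1,\alpha}_{pw}$ on bounded sets.

By \eqref{eq:blowup}, \eqref{eq:beamlimit} and \eqref{eq:C1}, the two coefficient matrices differ by $o(1)$ in $\cC^{0,\alpha}$. The two vector fields on the right differ by $o(1)$ in $\cC^{0,\alpha}_{pw}$, and the two solutions differ by $o(1)$ uniformly. We subtract the equations and apply Theorem \ref{thm:LN} once more. It shows that the solutions differ by $o(1)$ in $\cC^{1,\alpha}_{pw}$.

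Now restrict to $z=0$ and use $A=\lambda Q+O(\eps)$. This gives \eqref{eq:Flimit} and the bound for $F_1'$. The bounds for $\partial_sF_0'$ and $\partial_sF_1'$ follow from $\partial_s=\delta^{-1}\partial_z$. Since $\nabla\varphi$ is continuous, piecewise $\cC^1$ near $\gamma$ and harmonic elsewhere, we also get $\varphi\in\cC^{1,1}(\overline\Omega)$.

\emph{Step 4: the magnetic field.} The integral of $\abs{x-x'}^{-2}$ with respect to $x'$ over a tube of radius $C\delta$ around $\gamma$ is at most $C\delta$. So \eqref{eq:beamlimit} gives $\abs{B^s}\leq C\eps\Theta/\delta$. As $-\Delta B^s=\sigma\curl j_b$, the components of $B^s$ satisfy equations of the type \eqref{eq:pullback}. Theorem \ref{thm:LN} and \eqref{eq:beamlimit} yield the remaining assertions.
\end{proof}

\section{Solutions without symmetry}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: a fixed point.} For $(G,u,F)\in\cK$, let $u'$ be given by \eqref{eq:u} and $F'$ by Lemma \ref{lem:fields}. Since $\Theta/\delta=\delta^{5/2}$, we have $(G,u',F')\in\cK$ for small $\eps$. We define
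\[
\hat r=\frac{\eps\delta}{\ell\,\Theta}\,r[G,u',F'],\qquad G'=G-\cL^{-1}\cP\hat r,
\]
and compute $\hat r$ in $\cC^{1,\alpha}(\oD)$ from Lemma \ref{lem:expansion}.

By \eqref{eq:energy} and \eqref{eq:u}, the term $\kappa\iota Y$ contributes $g(u')Y_G=g(\abs{Y_G}^2)Y_G+o(1)$. In $r_1(F')$ we use $\tau_*=\Gamma'+O(\eps)$ and $\abs{\gamma'}=1+O(\eps)$. By \eqref{eq:Flimit}, the part containing $F_1'$ contributes $-\ska{H_{\lambda(s),G}}_s+o(1)$. By \eqref{eq:Fbounds}, the parts containing $F_0'$ and $F_2'$ contribute $O(\delta\mu)$ and $O(\eps^2)$. The remainder in the expansion of $r$ is at most $C_\eps\delta^3$ and contributes $O(C_\eps\delta^{1/2})$. Altogether,
\[
\hat r=\cF(G)+o(1)\quad\text{in }\cC^{1,\alpha}(\oD),
\]
and \eqref{eq:r0} implies
\begin{equation}\label{eq:contract}
\norm{G'}_\cX\leq\tfrac12\norm G_\cX+o(1).
\end{equation}
By \eqref{eq:equivariance} we have $\hat r(Ra)=R\hat r(a)$, and $\cP$ and $\cL$ commute with $R$. Hence $(G,u,F)\mapsto(G',u',F')$ maps $\cK$ into itself for small $\eps$.

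For fixed $\eps$ this map is continuous with respect to uniform convergence. Indeed, if a sequence converges in $\cK$, then by interpolation its $a$-derivatives converge uniformly as well. So $\Phi$ converges in $\cC^1$, and $\rho_b$, $j_b$ converge in every $L^p$, $p<\infty$. By uniqueness for \eqref{eq:3D}, $\varphi$ converges in $\cC^1$, and $B^s$ converges uniformly. Therefore $u'$, $F'$ and $\hat r$ converge uniformly. Finally, the functions $G'$ stay in a compact set, and their limit is determined because $\cL$ and $\cP$ are continuous in $L^2$ and $\cL$ is injective.

Schauder's theorem now provides a fixed point $(G,u,F)$. By \eqref{eq:contract} it satisfies $\norm G_\cX=o(1)$.

\emph{Step 2: all orbits are closed.} At the fixed point we only know that $\cP r=0$ for $r=r[G,u,F]$. We show that $r=0$.

Since $F=F'$, the curves $\Phi(\cdot,a)$ satisfy \eqref{eq:true}. The Newtonian potential of $\sigma j_b$ is a $\cC^1$ vector potential of $B^s$. So \eqref{eq:dS2} applies to the action $S(a)$ of these curves:
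\[
\nabla S=\delta\,DY_G^T\,r+T\,\nabla E[u]\quad\text{in }D.
\]
Since $u=u'$, we have $T=T_0(E[u])+\frac12\kappa\delta^2u$. Thus $T$ and $E[u]$ are both functions of the single quantity $u$, and $T\nabla E[u]$ is a gradient. Consequently $DY_G^T\,r$ is a gradient. But $\cP r=0$ means that $r$ is orthogonal to all gradients. By \eqref{eq:r0},
\[
0=\int_D\ska{r,DY_G^T\,r}da\geq\tfrac78\int_D\abs r^2da.
\]
Hence $r=0$, and every $\Phi(\cdot,a)$, $a\in\oD$, is a closed ion orbit in the fields $-\nabla\varphi$ and $B+B^s$.

\emph{Step 3: the distribution functions.} Define $V$ by $V\circ\Phi=\mathsf v\,\partial_s\Phi/\abs{\partial_s\Phi}$ on $\R\times\oD$. This field is Lipschitz. By \eqref{eq:twist} and \eqref{eq:beam}, the measure $f_b=\rho_b\,\delta_{v=V}$ can be written as
\[
f_b=\frac{\Theta\eps}k\int_Dn(a)\int_0^\ell\delta_{(\Phi,\,V\circ\Phi)(s,a)}\,\frac{\abs{\partial_s\Phi}}{\mathsf v}\,ds\,da.
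\]
The inner integral is the time measure on a closed orbit. Hence $f_b$ solves \eqref{eq:V}. Its density is $\rho_b$ and its current is $j_b$.

Put $\Lambda=K\Theta^{-1/2}\delta^{-2}$, $\varphi_0=\Theta\mu$ and $\cT_0=\Phi(\R\times B_{r_1})$, and define $f^-$ and $f^+_{th}$ as in (i). Since $G=o(1)$, Lemma \ref{lem:nondegenerate} and \eqref{eq:Ulimit} give
\begin{equation}\label{eq:final}
U\circ\Phi(s,\cdot)=U_{\lambda(s)}+o(1)\quad\text{locally uniformly in }a.
\end{equation}
By \eqref{eq:ridge}, $U>U_+$ on the shell $\Phi(\R\times\{r_1\leq\abs a\leq r_2\})$. Above this shell the factor $\psi^+$ in $f^+_{th}$ vanishes for all $v$. So $f^+_{th}$ is of class $\cC^1$, and $\one_{\cT_0}$ may be replaced by $\zeta_\Phi$.

Locally, $f^+_{th}$ and $f^-$ are functions of the particle energy. They therefore solve \eqref{eq:V}, whatever the magnetic field. They carry no current, and their charge density is $\Theta\delta^{-2}K(\zeta_\Phi\nu_+(U)-\nu_-(U))$. Thus \eqref{eq:3D} is the Poisson equation \eqref{eq:P}, and \eqref{eq:A} holds by the definition of $B^s$. By \eqref{eq:log} all velocities are bounded, and the spatial supports lie within distance $C\delta$ of $\gamma$. For small $\eps$ they are contained in $\cO$.

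\emph{Step 4: the charges.} We integrate in the coordinates $\Phi$, where $\det D\Phi=\delta^2(\lambda^2+o(1))$, and use \eqref{eq:beamlimit} and \eqref{eq:final}. Up to errors $o(1)$, the four numbers
\[
\int_\Omega\rho_b\,dx,\qquad\int_\Omega\rho\,dx,\qquad\int_\Omega\abs\rho dx,\qquad\int f^+_{th}\,dx\,dv,
\]
divided by $\Theta L$, are equal to
\[
\int_Dn\,da,\qquad1,\qquad\Big\langle\int\abs{\rho_\lambda}da\Big\rangle_s,\qquad\Big\langle\int_DK\lambda^2\zeta\nu_+(U_\lambda)\,da\Big\rangle_s,
\]
respectively. For small $\eps$ the inequalities in (ii) and (iii) now follow from \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scaling}]
Let $(f^+,f^-,\varphi)$ be a solution from Theorem \ref{thm:main} with $\sigma=0$. Then $b^{-1}f^\pm(x,v/b)$ and $b^2\varphi$ solve the system with the field $bB$. They have the same spatial supports and the properties (i)--(iii), and their total charges are $b^2\cQ^\pm$. Choose $b^2=c_+/\cQ^+$.
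\end{proof}

\begin{remark}
a) The roles of the species can be exchanged. After reversing the signs of all charges and fields and changing units, the theorem gives solutions with a cold electron beam and negative net charge.

b) The closed field line need not be elliptic. The resonance takes place in the gyration, and the field line enters only through its nondegeneracy. Hyperbolic closed field lines are therefore admissible as well.
\end{remark}

\appendix
\section{A proof of Proposition \ref{prop:orbit}}\label{sec:appendix}

Let $\Rot(\theta)$ be the rotation of $\R^2$ by the angle $\theta$, and $J=\Rot(\pi/2)$. Let $y'=P(s)y$ be the field line equation linearized at $\Gamma$, with fundamental matrix $M_\Gamma(s)$. Since $\divv B=0$, the eigenvalues of $M_\Gamma(L)$ are $\chi$ and $\chi^{-1}$ for some $\chi$, and $\chi\neq1$ by assumption. We cannot have $\chi^4=\chi^5=1$. Fix $k\in\{4,5\}$ with $\chi^k\neq1$, and let $R=\Rot(-2\pi/k)$.

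\medskip
\emph{Step 1: the equation of motion.} For $E=\eps^2/2$ and $F=0$ the equation reads $\eps\tau'=X'\times B$. Extend $(\Gamma',\be_1,\be_2)$ to an orthonormal frame near $\Gamma$ whose first vector is $B/\abs B$. Let $p\in\R^2$ consist of the last two components of $\tau$ in this frame. We obtain the system
\[
y'=h_1(s,y,p),\qquad p'=-\eps^{-1}\omega(s,y,p)Jp+h_2(s,y,p),
\]
where $\omega=\abs B\abs{X'}$, and $h_1,h_2,\omega$ are smooth and independent of $\eps$. At $y=p=0$ we have
\[
h_1=0,\quad D_yh_1=P,\quad D_ph_1=I,\quad\omega=\omega_0:=\abs{B(\Gamma)},\quad D_p\omega=0.
\]
Define $\bar p$ by $\omega_0J\bar p=h_2(s,0,0)$, and let $\bar y$ be the periodic solution of $\bar y'=P\bar y+\bar p$. We substitute
\[
y=\eps(\bar y+Z_1),\qquad p=\eps(\bar p+\eps\tilde p+Z_2).
\]
In the equation for $Z_2$, the periodic function $\tilde p$ enters at order $\eps^0$ only through $-\omega_0J\tilde p$. We choose it so that it cancels the terms of this order which do not contain $Z$. The result is
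\begin{equation}\label{eq:Z}
\begin{split}
Z_1'&=PZ_1+Z_2+\eps R_1(s,Z,\eps),\\
Z_2'&=-\eps^{-1}\omega_0JZ_2+P_1Z_1+P_2Z_2-\ska{\nabla_y\omega(s,0,0),Z_1}JZ_2+\eps R_2(s,Z,\eps).
\end{split}
\end{equation}
Here $P_1(s)$ and $P_2(s)$ are smooth periodic matrices, and $R_1,R_2$ are smooth up to $\eps=0$.

\medskip
\emph{Step 2: averaging.} Consider the linear part of \eqref{eq:Z}, or any $O(\eps)$ perturbation of its coefficients. Substitute $Z_2=\Rot(-\eps^{-1}\int_0^s\omega_0)\tilde Z_2$. The new coefficient matrix is bounded. It is the sum of $\diag\big(P,\frac12(P_2-JP_2J)\big)$ and a matrix whose primitive is $O(\eps)$. The second block commutes with $J$. An integration by parts and Gronwall's lemma show that on $[0,L]$ the fundamental matrix in the variables $Z$ is
\begin{equation}\label{eq:averaged}
\diag\Big(M_\Gamma(s),\ \varrho(s)\Rot(-\theta_0(s))\Big)+O(\eps),\qquad\theta_0(s)=\frac1\eps\int_0^s\omega_0+\theta_1(s).
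\end{equation}
The functions $\varrho>0$ and $\theta_1$ are smooth and do not depend on $\eps$.

\medskip
\emph{Step 3: the closed orbit.} Put $t=1/\eps$. We restrict $t$ to the intervals
\[
I_m=\big\{t:\abs{\theta_0(L)-2\pi/k-2\pi m}\leq c_0\big\},\qquad m\in\N\text{ large}.
\]
Here $c_0>0$ is so small that $e^{\pm i\theta_0(L)}$ stay away from $\pm1$ and from $\chi^{\pm1}$. These intervals all have the same length.

By \eqref{eq:averaged}, the inhomogeneous linear problem has a unique $L$-periodic solution, with a bound in $\cC^0$ that is uniform in $t$. The contraction principle gives an $L$-periodic solution $Z=O(\eps)$ of \eqref{eq:Z}, depending smoothly on $t\in I_m$. Then $y$, $y'$ and $p$ are $O(\eps)$, and $\abs{\tau'}=\eps^{-1}\omega\abs p\leq C$. This proves a).

The $t$-derivatives of the right-hand side of \eqref{eq:Z} are bounded for bounded $Z$, and so are their $Z$-derivatives. Differentiating the equation twice and using the uniform solvability, we see that $\partial_tZ$ and $\partial_t^2Z$ are bounded. The same then holds for the first two $t$-derivatives of the monodromy matrix $M$ of this orbit.

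\medskip
\emph{Step 4: the resonance.} The matrix $M$ has the form \eqref{eq:averaged} at $s=L$. It is conjugate to a symplectic matrix, because the equation is Lagrangian. Taking determinants gives $\varrho(L)=1$. So $M$ has exactly one eigenvalue near $e^{i\theta_0(L)}$, and it is simple. The spectrum is invariant under reflection in the unit circle. This eigenvalue is therefore of the form $e^{i\theta(t)}$, with $\theta$ real and $\theta=\theta_0(L)+O(\eps)$.

The second derivative of $\theta$ is bounded. By interpolation,
\[
\frac{d\theta}{dt}=\int_0^L\omega_0\,ds+O(\eps^{1/2})>0
\]
in the middle half of $I_m$. Hence for each large $m$ there is a $t\in I_m$ with $\theta(t)=2\pi/k+2\pi m$. These values define the sequence $\eps\to0$.

The other two eigenvalues of $M$ are close to $\chi^{\pm1}$, so their $k$th powers differ from $1$. Therefore $\ker(M^k-I)$ is two-dimensional. Diagonalizing $M$ on the invariant plane of $e^{\pm i\theta}$ and using $d\theta/dt\neq0$, we obtain c).

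\medskip
\emph{Step 5: the shape of the resonant solutions.} By \eqref{eq:averaged} and the simplicity of the eigenvalues, the linearized equation has a solution $Z=(Z_1,Z_2)$ consisting of two $2\times2$ matrices such that $Z(s+L)=Z(s)R$ and
\[
Z_1=O(\eps),\qquad Z_2=\varrho\,\Rot(-\theta_0)+O(\eps)\quad\text{on }[0,L].
\]
Put $\Xi=Z_1-\eps\,\omega_0^{-1}JZ_2$. In the equation for $\Xi$ the terms $\pm Z_2$ cancel, and we are left with
\[
\Xi'=P\,\Xi+\eps P_3(s)Z_2+O(\eps^2),
\]
where $P_3$ is smooth and independent of $\eps$. Since $Z_2=\eps\,\omega_0^{-1}JZ_2'+O(\eps)$, the integral of $Z_2$ against a fixed smooth matrix is $O(\eps)$. Hence
\[
\Xi(s)=M_\Gamma(s)\Xi(0)+O(\eps^2),\qquad\Xi(0)R-M_\Gamma(L)\Xi(0)=O(\eps^2).
\]
The matrices $R$ and $M_\Gamma(L)$ have no common eigenvalue, so $\Xi=O(\eps^2)$. It follows that
\[
A:=\eps^{-1}Z_1=\frac\varrho{\omega_0}\,J\Rot(-\theta_0)+O(\eps)\quad\text{on }[0,L].
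\]
The columns of $A$ span $\ker\cJ$. The function $\lambda=\varrho/\omega_0$ extends to a continuous $L$-periodic function, because $\varrho(0)=\varrho(L)=1$. Together with $A(s+L)=A(s)R$ this proves b). \qed

\end{document}
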